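\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\dP}{\frac{d^3p}{(2\pi)^3}}

\title{Ground state and confining string of light quarks at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean-field theory of massless quarks with a linear confining kernel is studied at large chemical potential $\mu$, without the WKB approximation and without an ansatz for the condensate. Matching upper and lower bounds give the pressure through order $\sigma\mu^2$. The correction to the free gas is logarithmic, and its constant part is fixed by the vacuum of the 't~Hooft model. A covering of the Fermi sphere by chiral spirals attains this pressure, and no periodic state exceeds it to this order. The string is not dissolved inside a radius $\mu/\sigma$. Instead, its tension changes sign across the Fermi surface, in a layer of width $\sqrt\sigma$.
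\end{abstract}

\section{Introduction}

Cold quark matter can be dense and still confining, and at large $N_c$ this regime extends up to $\mu\sim\sqrt{N_c\sigma}$, where $\sigma$ is the string tension \cite{MP}. Simonov \cite{S} derived a gap equation for light quarks in this situation. He inserted the WKB states of the vacuum string into it and obtained the scalar and vector potentials
\begin{equation}
\bar M_{scal}=\sigma r\,\Theta(\sigma r-\mu),\qquad
\bar M_{vect}=-2\sigma r\,\Theta(\mu-\sigma r),\label{wkb}
\end{equation}
where $\Theta$ is the step function. This result, presented in \cite{S} as qualitative, was later applied to multiquark states and dense stars \cite{ST}. It is a first iteration of the gap equation, and its energy was not compared with that of other states.

A second line of work uses the same linear force in the Coulomb gauge. Homogeneous matter with a prescribed quark distribution was studied in \cite{GW}. Building on earlier work on density waves \cite{DW}, Kojo, Hidaka, McLerran and Pisarski \cite{QCS} reduced the Schwinger--Dyson equation near two opposite points of the Fermi sphere to the 't~Hooft model and found a chiral spiral. They noted that such an analysis cannot exclude other solutions. Coverings of the whole sphere by spirals were then proposed, with variational and parametric estimates \cite{ICS}. To our knowledge, neither a lower bound on the energy nor the coefficient of the confining correction to the pressure has been obtained. For the electron gas, a lower bound over all mean-field states is known \cite{GHL}. It compares them with the sharp Fermi sphere, whose energy is infinite for a linear force.

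Here we ask what the ground state energy is at $\mu\gg\sqrt\sigma$, and what becomes of the string in that state. We prove that the grand potential per unit volume, color and flavor is
\begin{equation}
\Omega_0(\mu)=-\frac{\mu^4}{12\pi^2}+\frac{\sigma\mu^2}{2\pi^3}
\left[\ln\frac{2\mu}{\sqrt\sigma}+b-\frac32\right]+o(\sigma\mu^2),\label{main}
\end{equation}
where $b$ is the minimum of the one-dimensional functional (\ref{B}). The known condensate of the 't~Hooft model gives $b\approx1.44$.

Section 2 constructs the energy functional. Section 3 proves (\ref{main}) and derives the potentials that replace (\ref{wkb}). Section 4 discusses the meaning and limits of the results.

\section{Derivation of the effective energy functional}

Take one massless flavor and put the string junction at the origin. In the string limit the equations of \cite{S} are
\begin{equation}
H=\alpha\cdot p+K(x,y)\Lambda(x,y),\qquad \Lambda=\mathrm{sign}(H-\mu),\label{gap}
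\end{equation}
where $K\Lambda$ is the pointwise product of kernels. The calculation of \cite{S} uses only the collinear values $K=\sigma\min(|x|,|y|)$. We use their extension by Nefediev and Simonov \cite{NS},
\begin{equation}
K(x,y)=\frac\sigma2\left(|x|+|y|-|x-y|\right)\ge0.\label{K}
\end{equation}
Write $\Lambda=1-2\gamma$, where $\gamma$ projects onto the occupied states and is the same for all colors. As in \cite{NS}, $H$ splits into two parts:
\begin{gather}
H=H_0+H_{str},\qquad H_0=\alpha\cdot p-\frac\sigma2|x-y|\Lambda(x,y),\nonumber\\
H_{str}=\frac\sigma2\{|x|,\Lambda\}=\sigma(1-\gamma)|x|(1-\gamma)-\sigma\gamma|x|\gamma .\label{str}
\end{gather}

The operator $H-\mu$ is the derivative with respect to $\gamma$ of the Hartree--Fock energy
\[
\mathrm{Tr}(\alpha\cdot p-\mu)\gamma-\frac14\iint K|\Lambda|^2,
\]
where $|A|^2=\tr A^\dagger A$ for a matrix. Stationary states obey $[H,\Lambda]=0$. Filling or emptying an orbital $\psi$ changes the energy by
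\[
\pm\lan\psi|H-\mu|\psi\ran-\iint K|\psi(x)|^2|\psi(y)|^2 .
\]
Hence a stable state also obeys the filling rule in (\ref{gap}). The gap equation is thus a necessary condition, and the ground state must be selected by its energy. Since $\Lambda^2=1$, the terms $|x|+|y|$ in $K$ add only a constant to this energy. What remains is the energy of the Coulomb gauge model of \cite{GW,QCS}.

We admit states that are periodic under an arbitrary lattice, with a cell of any size. Let $\lan\cdot\ran$ be the average over a cell. For a periodic operator $A$ define the symbol and its mean,
\[
A(x;p)=\int d^3y\,A(x,y)e^{-ip(x-y)},\qquad \bar A(p)=\lan A(x;p)\ran .
\]
The trace per unit volume is $\tau(A)=\int\dP\tr\bar A(p)$, and $\|A\|^2=\tau(A^\dagger A)$. Put
\begin{align}
D_A(q)&=\|e^{-iqx}Ae^{iqx}-A\|^2=\int\dP\lan|A(x;p+q)-A(x;p)|^2\ran\nonumber\\
&=\Big\lan\int d^3y\,|e^{iq(x-y)}-1|^2|A(x,y)|^2\Big\ran .\label{D}
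\end{align}

Let $P_\pm=(1\pm\alpha\cdot\hat p)/2$. We subtract the energy of the free Dirac sea, as in the Bogoliubov--Dirac--Fock model \cite{BDF}, and write $Q=\gamma-P_-$. The kernel of $\alpha\cdot\hat p$ is $i\alpha\cdot x/\pi^2|x|^4$, and its product with $|x|$ has Fourier transform $4\alpha\cdot\hat p/\pi|p|$. Also $|x|=(2\pi^2)^{-1}\int d^3q\,|e^{iqx}-1|^2/q^4$. The energy per unit volume is therefore
\begin{equation}
\Omega[\gamma]=\tau[(\alpha\cdot p-\mu)Q]-\frac{2\sigma}{\pi}\,\tau\!\left[\frac{\alpha\cdot\hat p}{|p|}Q\right]
+\frac{\sigma}{4\pi^2}\int\frac{d^3q}{q^4}D_Q(q).\label{Om}
\end{equation}
No cutoff is needed. We define $\Omega_0(\mu)$ as the infimum of (\ref{Om}) over all periodic projectors with $\tau(|p|Q^2)<\infty$.

\section{The ground state and the confining string at large $\mu$}

We set $\sigma=1$ until the final formulas. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are absolute. Momentum transfers are split at $|q|=\kappa$, with $1\le\kappa\le\sqrt\mu$, and we put $\eta=\kappa^{-1/2}$.

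\paragraph{Large momentum transfers.}
Let $\gamma_F=\Theta(\mu-\alpha\cdot p)$ be the free Fermi sea, $Q_F=\gamma_F-P_-$ and $\delta=\gamma-\gamma_F$. For two projectors one has $\delta^2=(1-\gamma_F)\delta(1-\gamma_F)-\gamma_F\delta\gamma_F$. The excess kinetic energy is therefore
\begin{equation}
T=\tau[(\alpha\cdot p-\mu)\delta]=\tau\big[\,|\alpha\cdot p-\mu|\,\delta^2\big]\ge0 .\label{T}
\end{equation}
Separating the momenta within distance 1 of the Fermi sphere gives
\begin{equation}
\|\delta\|^2\le C\mu^2+T.\label{del}
\end{equation}

The first term of (\ref{Om}) is $-\mu^4/12\pi^2+T$. In the second term, $Q_F$ contributes $-\mu^2/\pi^3$. Splitting at $|p|=\sqrt\mu$ shows that $\delta$ contributes $O(\mu+\mu^{-1/2}\|\delta\|^2)$.

For the third term, write $p'=p+q$ and $D_F=D_{Q_F}$. Since $|P_+(p)-P_+(p')|^2=|\hat p-\hat p'|^2$,
\[
(2\pi)^3D_F(q)=2V(q)+\int_{|p|,|p'|<\mu}|\hat p-\hat p'|^2\,d^3p\le C\mu^2|q|.
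\]
Here $V$ is the volume of the symmetric difference of the two balls. It equals $2\pi\mu^2|q|-\pi|q|^3/6$ for $|q|<2\mu$, and $8\pi\mu^3/3$ beyond. Thus
\[
\int_{|q|>\kappa}\frac{d^3q}{q^4}V=8\pi^2\mu^2\Big(\ln\frac{2\mu}\kappa+\frac12\Big)+O(\kappa^2).
\]
For the spinor part, the angular integrations give
\[
\iint_{|p|,|p'|<\mu}\frac{|\hat p-\hat p'|^2}{|p-p'|^4}\,d^3p\,d^3p'
=4\pi^2\mu^2\int_0^1\Big[2\ln\frac{1+u}{1-u}-\frac{4u}{(1+u)^2}\Big]du=8\pi^2\mu^2,
\]
of which the region $|q|<\kappa$ contributes $O(\kappa\mu)$.

Finally, $\sqrt{D_A}$ is a seminorm in $A$ bounded by $2\|A\|$, so $|D_Q-D_F|\le4\|\delta\|\sqrt{D_F}+4\|\delta\|^2$. Integrating over $|q|>\kappa$ and using (\ref{del}), we find for every state
\begin{gather}
\Omega[\gamma]=-\frac{\mu^4}{12\pi^2}+\frac{\mu^2}{2\pi^3}\Big(\ln\frac{2\mu}{\kappa}-1\Big)+T+X_\kappa+O\big(\eta(\mu^2+T)\big),\label{hard}\\
X_\kappa=\frac1{4\pi^2}\int_{|q|<\kappa}\frac{d^3q}{q^4}D_Q(q).\nonumber
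\end{gather}
For the sharp sphere $X_\kappa$ diverges logarithmically at $q=0$. It remains to minimize $T+X_\kappa$.

\paragraph{The one-dimensional functional.}
A profile is a function $\theta(k)\in[0,\pi]$ on the real line. Put $z=e^{i\theta}$ and $n=\sin^2(\theta/2)$. The sharp profile is $n_F=\Theta(-k)$, $\theta_F=\pi n_F$. Define
\begin{gather}
t[\theta]=2\pi\int|k||n-n_F|\,dk,\qquad d(s)=\int|z(k+s)-z(k)|^2dk,\nonumber\\
B[\theta]=t[\theta]+\lim_{\kappa\to\infty}\Big[\frac14\int_0^\kappa\frac{d(s)}{s^2}ds-\ln\kappa\Big],\qquad b=\inf B.\label{B}
\end{gather}
Up to normalization, $B$ is the Bars--Green vacuum energy of the massless 't~Hooft model \cite{BG}. We also need
\[
w(s)=(s^{-2}-\kappa^{-2})\,\Theta(\kappa-|s|),\qquad Y_\kappa[\theta]=\frac18\int w(s)d(s)\,ds .
\]
One has $\int|z-z_F|^2=4\int|n-n_F|\le C(1+t)$, and $d=4|s|$ for the sharp profile. Hence $|d(s)-4s|\le C(1+t)(1+\sqrt s)$ for $s>0$. So the limit in (\ref{B}) exists, and
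\begin{equation}
t+Y_\kappa=B+\ln\kappa-\tfrac12+O(\eta(1+t)).\label{YB}
\end{equation}
Taking $\kappa$ large and fixed gives $B\ge t/2-C$, so $b>-\infty$. Three further properties will be used.

\emph{Scaling.} Replacing $\theta(k)$ by $\theta(k/\lambda)$ multiplies $t$ by $\lambda^2$ and lowers $B-t$ by $\ln\lambda$. The choice $\lambda^2=1/2t$ gives
\begin{equation}
B[\theta]\ge b+\tfrac12(2t-1-\ln2t).\label{scal}
\end{equation}

\emph{Angles.} Let $u,u',e,e'$ be unit vectors of a real Hilbert space, with $(u,e)=\cos\theta$ and $(u',e')=\cos\theta'$. Then
\begin{equation}
|e^{i\theta}-e^{i\theta'}|\le\|u-u'\|+\|e-e'\|.\label{ang}
\end{equation}
For $e=e'$ this is the Cauchy--Schwarz inequality $(u,u')\le\cos\theta\cos\theta'+\sin\theta\sin\theta'$. The general case follows by applying it twice, passing through the angle between $u'$ and $e$. Now take a family of profiles $z_a$ with a probability measure on $a$, and put $u=(z_a(k))_a$, $u'=(z_a(k+s))_a$, $e=e'=1$. It follows that $d(s)$ is convex in $n$. This is the familiar joint concavity of the two-level fidelity.

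\emph{Truncation.} Put $\tilde\theta=\theta_F+\chi(\theta-\theta_F)$, where $\chi=1$ for $|k|\le\kappa$, $\chi=0$ for $|k|\ge2\kappa$, and $\chi$ is linear in between. Let $|k-k'|<\kappa$, with primes denoting values at $k'$. Then $|\tilde z-\tilde z'|\le|z-z'|+|\theta-\theta_F||k-k'|/\kappa$, and the left side vanishes unless $|k|,|k'|\le3\kappa$. Use $|\theta-\theta_F|^2\le\pi^2|n-n_F|$ and
\begin{equation}
(1-\eta)(x+y)^2\le x^2+y^2/\eta\label{sq}
\end{equation}
to obtain
\begin{gather}
(1-\eta)Y_\kappa[\tilde\theta]\le I+C\eta\int_{|k|\le3\kappa}|n-n_F|\,dk,\label{trunc}\\
I=\frac18\iint_{|k|,|k'|\le3\kappa}w(k-k')|z-z'|^2\,dk\,dk'.\nonumber
\end{gather}

\paragraph{The lower bound.}
Let $\gamma$ be any state and take $\kappa=\sqrt\mu$. Define $n(k)$ as the average of $\frac12\tr P_+\bar\gamma(p)$ over the sphere $|p|=\mu+k$, and let $\theta$ be the corresponding profile. From (\ref{T}),
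\begin{equation}
T\ge\frac1{\pi^2}\int_{-\mu}^\infty(\mu+k)^2|k||n-n_F|\,dk .\label{Tlow}
\end{equation}
In particular $T=(\mu-3\kappa)^2t[\tilde\theta]/2\pi^3+T'$ with $T'\ge0$, and the last integral in (\ref{trunc}) is at most $C(1+T/\mu^2)$.

Consider matrix functions of $R\in SO(3)$ and $x$, with scalar product $\frac12\mathrm{Re}\int dR\,\lan\tr f^\dagger g\ran$ and normalized Haar measure $dR$. Put
\[
e_p=P_+(Rp),\qquad u_p=\Lambda(x;Rp)P_+(Rp).
\]
The identity $\Lambda^2=1$ gives $\lan\Lambda(x;p)^\dagger\Lambda(x;p)\ran=1$. So $e_p$ and $u_p$ are unit vectors, and $(u_p,e_p)=1-2n=\cos\theta$. Further,
\[
u_p-u_{p'}=[\Lambda(x;Rp)-\Lambda(x;Rp')]e_p+\Lambda(x;Rp')(e_p-e_{p'}),
\]
and $\Lambda=\alpha\cdot\hat p-2Q$. For $|p|,|p'|\ge\mu/2$, inequality (\ref{ang}) therefore gives
\begin{equation}
|z-z'|\le\Big(2\int dR\,\lan|Q(x;Rp)-Q(x;Rp')|^2\ran\Big)^{1/2}+\frac{C|p-p'|}{\mu}.\label{key}
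\end{equation}
Thus the occupation numbers alone bound the exchange energy, whatever the spatial and spin structure of $\gamma$.

Square (\ref{key}) using (\ref{sq}), divide by $|p-p'|^4$, and integrate over $|k|,|k'|\le3\kappa$ and $|p-p'|<\kappa$. The angular integrations turn $d^3p\,d^3p'/|p-p'|^4$ into $4\pi^2|p||p'|w(k-k')\,dk\,dk'$. The result is
\begin{equation}
X_\kappa\ge(1-\eta)\frac{(\mu-3\kappa)^2}{2\pi^3}I-\frac{C\kappa^2}{\eta}.\label{Xlow}
\end{equation}
Define the reduced energy $E[\gamma]$ by
\[
\Omega[\gamma]=-\frac{\mu^4}{12\pi^2}+\frac{\mu^2}{2\pi^3}\Big(\ln2\mu-\frac32+E[\gamma]\Big).
\]
Insert (\ref{Xlow}) and (\ref{trunc}) into (\ref{hard}), absorb the errors $O(\eta T)$ into $T$, and apply (\ref{YB}) to $\tilde\theta$. Since $\eta=\mu^{-1/4}$, for large $\mu$ we get
\begin{equation}
E[\gamma]\ge(1-C\mu^{-1/4})\Big(B[\tilde\theta]+\frac{2\pi^3T'}{\mu^2}\Big)-C\mu^{-1/4}\ln\mu .\label{low}
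\end{equation}
Hence $E[\gamma]\ge b-o(1)$, uniformly over all states and all lattices.

\paragraph{The upper bound.}
We use patches of chiral spirals, following the idea of \cite{ICS}. Sharp borders between patches would make $X_\kappa$ infinite. We cure this by enclosing the state in large cubes.

First, the profile may be taken regular. By (\ref{YB}) and (\ref{trunc}), truncation at large $\kappa$ raises $B$ arbitrarily little. Next, average $n(k)$ with $1-n(-k)$, and then over translations with a narrow, smooth, even weight. By convexity $d$ does not increase, and $t$ changes arbitrarily little. Now $n$ is smooth and lies in $[0,1]$, so $\sqrt n$ and $\sqrt{1-n}$ are Lipschitz. It therefore suffices to consider profiles with
\[
z\ \text{Lipschitz},\qquad n(-k)=1-n(k),\qquad n=n_F\ \text{for}\ |k|\ge L-1,
\]
for some $L\ge2$. Fix such a profile and fix $\kappa$. In steps (i)--(iv) the constants may depend on both, and $\mu\to\infty$. Put
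\[
\ep=\mu^{-1/3},\quad N=\lceil\mu^{2/3}\rceil,\quad \Delta=\pi/2N,\quad \ell=\mu^{10},\quad h=\pi/\ell .
\]

\emph{(i) Patches.} Cut the sphere $|p|=\mu$ by parallels and meridians at multiples of $\Delta$. This grid $\mathcal G$ has length $O(\ep\mu^2)$. A cell with central direction $\nu_a$ and polar angle $\vartheta_a$ lies within $O(\mu\Delta^2)=O(\ep)$ of the tangent rectangle with sides $\mu\Delta$ and $\mu\Delta\sin\vartheta_a$. Remove a margin of width 1 from this rectangle, and discard the cell if nothing is left. Let $S_a$ be the remaining area, so that $\sum_aS_a\le4\pi\mu^2(1+o(1))$.

Thicken the rectangle by $L$ on both sides, and shift it by $O(h)$ so that its center $c_a$ lies in $h\mathbb Z^3$. Do this in one octant and reflect to the others. The resulting slabs $U_a$ lie inside the cones over their cells, so they are disjoint. On $U_a$ use the coordinate
\[
k=(p-c_a)\cdot\nu_a=|p|-\mu+O(\ep).
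\]
Each slab is symmetric about its center. Hence $p\mapsto p-2c_a$ maps $U_a$ onto the opposite slab $-U_a$ and changes $k$ to $-k$.

\emph{(ii) A spinless state on a torus.} On the torus of side $2\ell$, with normalized plane waves $|p\ran$, $p\in h\mathbb Z^3$, define
\begin{equation}
\Gamma|p\ran=n(k)|p\ran+\sqrt{n(k)(1-n(k))}\,|p-2c_a\ran,\qquad p\in U_a,\label{Gam}
\end{equation}
and $\Gamma|p\ran=\Theta(\mu-|p|)|p\ran$ outside the slabs. On each pair $\{p,p-2c_a\}$ this is a projector of rank one, because $n(-k)=1-n(k)$. So $\Gamma$ is a projector, and it commutes with the coordinate reflections.

Define $D_\Gamma$ by (\ref{D}), with a sum over $h\mathbb Z^3$ in place of the integral. For $q\in h\mathbb Z^3$ with $|q|\le2\kappa$ we claim
\begin{equation}
D_\Gamma(q)\le D_*(q)+C\ep\mu^2|q|,\qquad D_*(q)=\frac1{4(2\pi)^3}\sum_aS_a\,d(q\cdot\nu_a).\label{DG}
\end{equation}
Note that $D_*(q)\le C\mu^2q^2$.

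To prove (\ref{DG}), observe that only $p$ within a bounded distance of the sphere contribute. If $p$ is farther than a suitable constant from $\mathcal G$, then $p$ and $p+q$ lie over the same rectangle. The summand is then $\frac14|z(k+q\cdot\nu_a)-z(k)|^2$. Comparison with the integral bounds these terms by $D_*+C\mu^2h|q|$.

The remaining $p$ fill a volume $O(\ep\mu^2)$. There the symbol is bounded and Lipschitz, except for jumps on the side walls of the slabs and on the uncovered strips of the sphere. The neighborhood of these surfaces of width $|q|+2h$ has volume $O(\ep\mu^2|q|)$, since $|q|\ge h$ when $q\ne0$. The summand is bounded in this neighborhood and is $O(q^2)$ outside it. This proves (\ref{DG}).

We also need the decay of the kernel. Let $f(r)=\lan|\Gamma(x,x-r)|^2\ran$ for $r\in[-\ell,\ell]^3$, so that $D_\Gamma(q)=2\int(1-\cos qr)f\,d^3r$. Let $1/\ep\le\rho\le\sqrt3\,\ell$. Average (\ref{DG}) over the values $q=jh$, $|j|\le J=\lceil2\ell/\rho\rceil$, along the $i$-th axis. If $|r_i|\ge\rho/\sqrt3$, the average of $\cos jhr_i$ is at most $\ell/((2J+1)|r_i|)<1/2$. Summing over the three axes gives $\int_{|r|>\rho}f\le C\ep\mu^2/\rho$. A sum over dyadic $\rho$ then gives
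\begin{equation}
\int_{|r|>1/\ep}|r|f(r)\,d^3r\le C\ep\mu^2\ln\mu .\label{tail}
\end{equation}

\emph{(iii) Cubes.} Restrict $\Gamma$ to functions that are odd in each coordinate. This gives a projector on the cube $[0,\ell]^3$ with kernel
\begin{equation}
\gamma_s(x,y)=\sum_R\det R\;\Gamma(x,Ry),\label{img}
\end{equation}
where $R$ runs over the eight diagonal sign matrices. Repeat it in all cubes of the lattice $\ell\mathbb Z^3$. The soft exchange energy of this periodic state is
\[
X^s_\kappa=\ell^{-3}\iint_{\rm cube}v(x-y)|\gamma_s(x,y)|^2,\qquad
v(r)=\frac1{4\pi^2}\int_{|q|<\kappa}\frac{|e^{iqr}-1|^2}{q^4}d^3q\le\frac{|r|}2 .
\]
Split each term of (\ref{img}) into a far and a near part, according to whether the torus distance from $x$ to $Ry$ exceeds $1/\ep$. This distance is at least $|x-y|$. We estimate the contribution of each part taken alone.

By (\ref{tail}), each far part gives $o(\mu^2)$. In a near part with $R\ne1$, the point $x$ lies within $1/\ep$ of a wall. Since $|\Gamma(x,y)|\le C\mu^3$, such a part gives $O(\mu^6\ep^{-5}/\ell)=o(1)$.

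By reflection symmetry, the near part with $R=1$ gives at most $\int_{|r|\le1/\ep}vf$. Insert the definition of $v$ and use $\int f\le C\mu^3$. The region $|q|<\mu^{-4}$ contributes $O(1)$, because $|e^{iqr}-1|\le|q|/\ep$. For larger $q$, rounding to $h\mathbb Z^3$ changes the $r$-integral by $O(h\mu^4)$, and (\ref{DG}) applies. The total error is $O(\ep\mu^2\ln\mu)$.

The quantity $\sqrt{X^s_\kappa}$ obeys the triangle inequality, and integration of $q^{-4}$ over the components transverse to $\nu_a$ gives $\pi w(q\cdot\nu_a)$. Therefore
\begin{equation}
X_\kappa^s\le\frac1{4\pi^2}\int_{|q|<\kappa}\frac{d^3q}{q^4}D_*(q)+o(\mu^2)\le\frac{\mu^2}{4\pi^3}Y_\kappa[\theta]+o(\mu^2).\label{Xs}
\end{equation}

For the kinetic energy, the Laplacian $p^2$ is bounded above by the sum of the Dirichlet Laplacians of the cubes. The square root preserves operator inequalities. So $\tau[(|p|-\mu)\gamma_s]$ is at most $\ell^{-3}$ times the sum, over sine modes, of $|p|-\mu$ times the occupation. The occupation of the mode $p$ is $\lan p|\Gamma|p\ran$, except at the $O(N^2)$ points $p=c_a$. Replacing the sum by an integral costs $O(h\mu^3)$. On the slabs,
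\[
(|p|-\mu)\big(n(k)-\Theta(\mu-|p|)\big)=k(n-n_F)+O(\ep).
\]
Hence
\begin{equation}
\tau[(|p|-\mu)\gamma_s]\le-\frac{\mu^4}{24\pi^2}+\frac{\mu^2}{4\pi^3}t[\theta]+o(\mu^2).\label{Ts}
\end{equation}

\emph{(iv) Spin.} Put $W(p)=(1+\alpha\cdot\hat p\,\beta)/\sqrt2$ and $\Pi=(1+\beta)/2$. Then $W$ is unitary and $W\Pi W^\dagger=P_+$. So
\[
\gamma=P_-+W\gamma_s\Pi W^\dagger
\]
is an admissible projector. Since $|W(p+q)-W(p)|\le C|q|/|p|$, the triangle inequality gives
\[
\sqrt{D_Q}\le\sqrt{2D_{\gamma_s}}+C|q|\Big(\int d^3p\,\frac{\bar\gamma_s(p)}{p^2}\Big)^{1/2}\le\sqrt{2D_{\gamma_s}}+C|q|\sqrt\mu .
\]
The last step uses $\bar\gamma_s\le1$ and $\tau(\gamma_s)\le C\mu^3$. Equations (\ref{Xs}) and (\ref{Ts}) now yield
\[
X_\kappa\le\frac{\mu^2}{2\pi^3}Y_\kappa[\theta]+o(\mu^2),\qquad T\le\frac{\mu^2}{2\pi^3}t[\theta]+o(\mu^2).
\]

Inserting these in (\ref{hard}) and using (\ref{YB}), we obtain
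\[
\limsup_{\mu\to\infty}E[\gamma]\le B[\theta]+C\eta(1+t[\theta])
\]
with an absolute constant $C$. Let $\kappa\to\infty$, and then $B[\theta]\to b$. Together with (\ref{low}), this proves (\ref{main}).

\paragraph{The constant $b$.}
The profile $z=\tanh ak+i/\cosh ak$ has $t=\pi^3/12a^2$ and $d(s)=4s\tanh(as/2)$. Thus $B=t+\ln(2ae^{\gamma_E}/\pi)$, with $\gamma_E$ Euler's constant. Optimizing over $a$ gives
\begin{equation}
b\le\tfrac12+\gamma_E+\tfrac12\ln(2\pi/3)\approx1.447 .\label{bup}
\end{equation}

A closed form follows from Burkardt's exact condensate of the 't~Hooft model \cite{Bur}, with the standard identification of its large-$N_c$ vacuum with the Bars--Green minimum. Put $u=\pi m^2/2\sigma$ for quark mass $m$, and $\xi=y\coth y-1$. After subtraction of the free value, that result reads $\lan\bar\psi\psi\ran=mN_cF(u)/2\pi$, where
\[
F=\ln\frac\pi u-1-\gamma_E+(u-1)\ln4-(u-1)^2\int_0^\infty\frac{dy}{y^2}\,\frac{1-2y/\sinh2y}{\xi+u}
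\]
and $F(\infty)=0$. The measure $(1-2y/\sinh2y)\,dy/y^2$ equals $\coth y\,d\xi/(1+\xi)^2$ and has total mass $\ln4$. Partial fractions and $F(\infty)=0$ then give
\[
F(u)=-\int_0^\infty\frac{\coth y-1}{\xi+u}\,d\xi,\qquad \int_0^\infty(\coth y-1)\,d\xi=\frac12 .
\]

Consider the vacuum energy per color, relative to the free theory, in units of $\sigma/2\pi^2$ and with transfer cutoff $\kappa\to\infty$. Its derivative in $u$ is $F$. At $m=0$ it equals $\ln(\kappa/\sqrt\sigma)+b$. At large $m$ it approaches the exchange term of the free profile $z=(k+im)/\sqrt{k^2+m^2}$, which is $\ln(2\kappa/m)-1$. Hence
\[
b=\lim_{U\to\infty}\Big[\frac12\ln\frac{2\pi}U-1-\int_0^UF\,du\Big]
=\frac12\ln2\pi-1-\int_0^\infty(\coth y-1)\ln\xi\,d\xi .
\]
One integration by parts gives
\begin{equation}
b=\frac12\ln2\pi-\frac12-\int_0^\infty\frac{\xi\ln\xi}{\sinh^2y}\,dy\approx1.44,\label{bex}
\end{equation}
just below the independent bound (\ref{bup}).

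\paragraph{The Fermi surface and the string.}
Take any family of states with $\Omega[\gamma]=\Omega_0+o(\sigma\mu^2)$. By (\ref{low}), $B[\tilde\theta]\to b$ and $T'=o(\mu^2)$. By (\ref{scal}), $t[\tilde\theta]\to1/2$. Restoring $\sigma$, we obtain the sum rule
\begin{equation}
T=\frac{\sigma\mu^2}{4\pi^3}\,(1+o(1)).\label{sum}
\end{equation}
The bound on $B[\tilde\theta]$ controls $\tilde z$ in $H^{1/2}_{loc}$, and the bound on $t$ controls its tails. So $\tilde z-z_F$ is precompact in $L^2$. By Fatou's lemma and (\ref{YB}), every limit point minimizes $B$. The quark distribution near the Fermi surface thus tends, along subsequences, to a Bars--Green vacuum profile.

The position of the junction does not enter $\Omega$, so we average over it. This replaces $\Lambda$ by $\bar\Lambda(p)$ and makes $H_0$ translation invariant. Let $\psi$ be a normalized wave packet and $\psi_{\bf r}$ its translate by ${\bf r}$, with $r=|{\bf r}|$. From (\ref{str}), $\big||x+{\bf r}|-r\big|\le|x|$ and $-1\le\bar\Lambda\le1$, we have for every $r$
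\begin{equation}
\big|\lan\psi_{\bf r}|H_{str}|\psi_{\bf r}\ran-\sigma r\lan\psi|\bar\Lambda|\psi\ran\big|\le\sigma\lan\psi|x^2|\psi\ran^{1/2}.\label{slope}
\end{equation}
The string potential is therefore $\sigma r\bar\Lambda(p)$, with scalar part $\frac14\sigma r\,\tr\beta\bar\Lambda$ and vector part $\frac14\sigma r\,\tr\bar\Lambda$.

Now $\bar\Lambda=\mathrm{sign}(\alpha\cdot p-\mu)-2\bar\delta$. The matrix $\beta$ connects only $P_+$ with $P_-$, and $\|\delta P_-\|^2\le T/\mu$ by (\ref{T}). With (\ref{del}) and (\ref{sum}) this gives
\begin{gather*}
\int\dP|\bar\Lambda-\mathrm{sign}(\alpha\cdot p-\mu)|^2\le C\sqrt\sigma\mu^2,\\
\int\dP\Big(\frac14\tr\beta\bar\Lambda\Big)^2\le\frac{2T}\mu=O(\sigma\mu).
\end{gather*}
Both integrals are small compared with the volume $\sim\mu^3$ of the Fermi ball. In this mean-square sense, (\ref{wkb}) is replaced by
\begin{equation}
\bar M_{scal}\to0,\qquad \bar M_{vect}\to-\sigma r\,\Theta(\mu-|p|).\label{new}
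\end{equation}
For a positive-energy quark with $|p|=\mu+\sqrt\sigma\,k$, the tension averaged over spin and directions is
\begin{equation}
\sigma_{\rm eff}=\sigma\cos\theta(k).\label{seff}
\end{equation}
It passes from $-\sigma$ inside the Fermi sea to $+\sigma$ outside.

\section{Discussion of results}

Equations (\ref{new}) and (\ref{seff}) confirm two features found in \cite{S}: the scalar string is suppressed, and an attractive vector term appears. The boundary, however, lies at $|p|=\mu$ in momentum space, and the radius $\mu/\sigma$ plays no role. The attraction is the second term of (\ref{str}). It acts on filled levels, so it is the confining potential of a hole. Its slope cannot exceed $\sigma$ in any state, since $\Lambda^2=1$. Quarks above the Fermi surface and holes below it both feel the full tension.

The pressure is $-N_cN_f\Omega_0$, up to a vacuum constant. Mixing of flavors does not change it, since the lower bound holds equally with $P_+$ of rank $2N_f$. With (\ref{bex}),
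\[
P\approx N_cN_f\Big[\frac{\mu^4}{12\pi^2}-\frac{\sigma\mu^2}{2\pi^3}\ln\frac{1.9\,\mu}{\sqrt\sigma}\Big].
\]
This sharpens the estimate $O(\sigma\mu^2)$ of \cite{QCS}. The logarithm is the exchange energy of the Fermi surface, cut off by its width $\sqrt\sigma$. The matching bounds also show that the reduction to the 't~Hooft model is exact for the energy through order $\sigma\mu^2$. No periodic crystal, and no periodic arrangement of multiquark bubbles, can improve on chiral spirals at that order.

The results have definite limits. They concern the functional (\ref{Om}), that is, the kernel (\ref{K}) at leading order in $1/N_c$, with $\sigma$ independent of density. Perturbative gluon exchange and a finite gluon correlation length are not included. The closed form (\ref{bex}) relies on \cite{Bur}, whereas (\ref{main}), (\ref{bup}) and (\ref{sum})--(\ref{seff}) do not.

The proof does not determine the crystal structure or the optimal number of patches, and the cubes are only a device of the construction. We have not shown that the infimum over all lattices is attained. For this reason the statements on the string were proved for all states within $o(\sigma\mu^2)$ of it. Finally, the analysis is asymptotic in $\mu/\sqrt\sigma$. It does not exclude multiquark clusters at the lower densities considered in \cite{ST}.

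\end{document}
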